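\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\BPFA}{\mathrm{BPFA}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\bo}{\mathbb{B}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\ro}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\lo}{\mathbb{L}}
\newcommand{\la}{\langle}
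\newcommand{\ra}{\rangle}
\DeclareMathOperator{\col}{Coll}
\DeclareMathOperator{\cof}{Cof}
\DeclareMathOperator{\cf}{cf}

\title{On Homogeneous Forcing and the Proper Forcing Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, given two supercompact cardinals, the Proper Forcing Axiom can be
forced by a homogeneous set forcing. It follows that $\PFA$ and the $\HOD$
hypothesis together do not yield a definable well-ordering of the reals. In our
model, every set of reals which is definable from a countable sequence of
ordinals is Lebesgue measurable, and $\omega_1$ is strongly measurable in
$\HOD$. We also show that both results fail for $\PFA^{++}$.
\end{abstract}
\maketitle

\section{Introduction}

A recurring theme in the study of forcing axioms is that they make the Axiom of
Choice effective. Woodin \cite{WoodinBook} showed that Martin's Maximum ($\MM$)
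yields a well-ordering of the reals which is definable over $H_{\omega_2}$ from a
subset of $\omega_1$. Todor\v{c}evi\'c \cite{Tod} obtained one from the bounded
form of $\MM$. Moore \cite{Moore} obtained one from the Proper Forcing Axiom
($\PFA$), and even from its bounded form $\BPFA$; see also Caicedo and
Veli\v{c}kovi\'c \cite{CV}. In these arguments a real is coded by ordinals, and
the code is read with the help of one fixed parameter, such as a ladder system
on $\omega_1$.

It is natural to ask whether the parameter is needed. In some models it is not.
Parameter-free well-orderings are consistent with $\PFA^{++}$ (Asper\'o
\cite{Aspero}) and with $\MM$ (Larson \cite{Larson}), and they follow from $\BPFA$
when $\omega_1=\omega_1^L$ (Caicedo and Friedman \cite{CF}). The published results
in the other direction that we know of restrict either the definitions or the
axiom. $\PFA$ rules out a well-ordering in the inner model constructed from the
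reals (Steel \cite{Steel}). $\MM^{++}$ implies Woodin's axiom $(*)$ (Asper\'o and
Schindler \cite{AS}), and so rules out one which is ordinal definable in
$L(\power(\omega_1))$. The fragment $\MM^{++}(\mathfrak c)$ holds in homogeneous
extensions of models of determinacy \cite[Chapter 9]{WoodinBook}, where there is
no ordinal definable well-ordering at all.

Once arbitrary definitions are allowed, the matter is tied to the distance
between $V$ and $\HOD$.

\begin{definition}[\cite{WoodinSEM,BNH}]
Let $\lambda$ be regular and uncountable, and let $S\subseteq\lambda$ be
stationary. We say that $\lambda$ is \emph{strongly measurable in $\HOD$ with
respect to $S$} if for some $\eta$ with $(2^\eta)^{\HOD}<\lambda$, $\HOD$ contains
no partition of $S$ into $\eta$ sets which are stationary in $V$. The case
$S=\lambda$ is called \emph{strong measurability}, and the case
$S=\lambda\cap\cof(\omega)$ is called \emph{$\omega$-strong measurability}. The
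\emph{$\HOD$ hypothesis} asserts that a proper class of regular cardinals are not
$\omega$-strongly measurable in $\HOD$.
\end{definition}

Woodin conjectured that the $\HOD$ hypothesis follows from large cardinals. By
work of Blue, Larson and Sargsyan \cite{BLS}, it does not follow from $\ZFC$.

Under the $\HOD$ hypothesis, $\MM$ needs no parameter. Indeed, take an ordinal
definable sequence $\la S_\iota\mid\iota<\omega_1\ra$ of disjoint stationary
subsets of some $\lambda\cap\cof(\omega)$, $\lambda\geq\omega_2$. By the proof of
\cite[Theorem 10]{FMS}, every uncountable subset of $\omega_1$ has the form
$\{\iota\mid S_\iota\cap\delta\text{ is stationary in }\delta\}$ for some
$\delta<\lambda$. Hence $\power(\omega_1)\subseteq\HOD$. The same folklore argument
shows that $\MM$ cannot be forced by a homogeneous set forcing which adds a real.
The argument is not available under $\PFA$, and we know of no earlier answer to
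the corresponding question.

\begin{question}\label{q:main}
Does $\PFA$, together with the $\HOD$ hypothesis and large cardinals, imply that
the reals have an ordinal definable well-ordering? Can $\PFA$ be forced by a
homogeneous forcing which adds reals?
\end{question}

We show that $\PFA$ behaves in the opposite way to $\MM$. A forcing is
\emph{cone homogeneous} if any two conditions have extensions below which its
Boolean completion has isomorphic cones.

\begin{theorem}\label{thm:main}
Suppose that $\mu<\kappa$ are supercompact cardinals. There is a cone homogeneous
forcing $\po$ of size $\kappa$ such that every generic extension $W$ by $\po$
satisfies $\PFA$, $\mu=\omega_1$, $\kappa=\omega_2$, and $\HOD^W\subseteq V$.
Moreover, the following hold in $W$ for every set $E$ which is definable from an
element of $V$ and a countable sequence of ordinals.
\begin{enumerate}
\item If $E$ is a set of reals, then it is Lebesgue measurable and has the Baire
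property and the perfect set property. If $E\subseteq[\omega]^\omega$, then it is
Ramsey.
\item If $E\subseteq[\lambda]^\omega$ and $\omega_1\leq\lambda<\omega_2$, then $E$
contains a club or is disjoint from one. In particular, $\omega_1$ is strongly
measurable in $\HOD$.
\end{enumerate}
\end{theorem}

Since $\po$ has size $\kappa$, the large cardinals above $\kappa$ survive. By
choosing the ground model appropriately we also obtain the $\HOD$ hypothesis.

\begin{corollary}\label{cor:main}
Relative to two supercompact cardinals, it is consistent that $\PFA$ and the
$\HOD$ hypothesis hold, that $\omega_1$ and $\omega_2$ are supercompact in $\HOD$,
and that no well-ordering of the reals is definable from a countable sequence of
ordinals.
\end{corollary}

The dividing line lies between $\PFA$ and $\PFA^{++}$.

\begin{theorem}\label{thm:plus}\leavevmode
\begin{enumerate}
\item Assume $\PFA^{++}$ and the $\HOD$ hypothesis. Then there is a countable
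sequence of ordinals from which every subset of $\omega_1$ is ordinal definable.
\item If $V[G]$ is an extension by a cone homogeneous set forcing and
$V[G]\models\PFA^{++}$, then $\power(\omega_1)^{V[G]}\subseteq V$.
\end{enumerate}
\end{theorem}

Our starting point is the method of Ben-Neria and Hayut \cite[Section 3]{BNH}.
To make $\omega_1$ strongly measurable, they collapse a measurable cardinal and
then add a club which diagonalizes a normal measure.\footnote{The consistency of
this conclusion from a measurable cardinal was also obtained by Hoffelner
\cite{Hof}.} The club forcing has generic conditions for those models whose
height lies in all of their measure one sets, and the composition is cone
homogeneous. We keep this family of models, and iterate \emph{all} the posets
which have generic conditions for it. These posets are far from homogeneous.
However, if the measure comes from a supercompactness embedding, then the models
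can be taken to be Magidor models \cite{Magidor}. For such models, properness in
the ground model turns out to imply strong properness in the sense of Mitchell
\cite{Mitchell}, which is absolute. Any two initial segments of the iteration can
therefore be forced side by side, and exchanging them gives homogeneity.

Several other ingredients are borrowed. The verification of $\PFA$ is
Baumgartner's (see \cite{Devlin}), in the lottery form of Hamkins and Johnstone
\cite{HJ}. The use of an iteration whose tails all have the same definition was
suggested by Viale's category forcing \cite{Viale}. The fact that, under large
cardinal assumptions, proper forcing adds only reals which are generic for small
posets goes back to Neeman and Zapletal \cite{NZ} and to Schindler
\cite{Schindler}.

\medskip
\emph{Outline}. \textbf{Section \ref{sec:proper}} introduces the family of models
and the associated notion of properness. \textbf{Section \ref{sec:clubs}} adapts
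the club forcing of \cite{BNH} to supercompactness measures. The absoluteness of
our notion of properness is proved in \textbf{section \ref{sec:strong}}. In
\textbf{section \ref{sec:iteration}} we define $\po$ and show that it is cone
homogeneous and forces $\PFA$. In \textbf{section \ref{sec:definable}} we analyse
the definable sets of the extension, and prove Theorem \ref{thm:main} and
Corollary \ref{cor:main}. Theorem \ref{thm:plus} is proved in
\textbf{section \ref{sec:plus}}, which can be read independently. The appendix
collects the standard facts about iterations that we use.

We write $q\leq p$ when $q$ is the stronger condition, which is the reverse of
the convention in \cite{BNH}. The pointwise image of $x$ under $j$ is $j[x]$.

\section{Variations of Properness}\label{sec:proper}

Until the end of section \ref{sec:definable}, $\mu<\kappa$ are supercompact
cardinals of $V$, and $A$ denotes the set $V_\kappa$ of the ground model. Fix an
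elementary embedding $j\colon V\to M$ with critical point $\mu$, such that
$j(\mu)>\kappa$ and ${}^\kappa M\subseteq M$. For $\mu\leq\lambda<\kappa$ let
\[U_\lambda=\{Z\subseteq\power_\mu(\lambda)\mid j[\lambda]\in j(Z)\}.\]

\begin{definition}\label{def:S}
In $V$, let $\cS$ be the set of all $X\prec(A,\in)$ such that:
\begin{itemize}
\item[(i)] $|X|<\mu$, $\mu\in X$ and $X\cap\mu\in\mu$;
\item[(ii)] $X\cap\lambda\in Z$ whenever $\lambda\in X\cap[\mu,\kappa)$ and
$Z\in U_\lambda\cap X$;
\item[(iii)] for every $a\in X$ and $b\subseteq a\cap X$ there is $b'\in X$ with
$b'\cap X=b$.
\end{itemize}
\end{definition}

Clause (ii) is the requirement of \cite[Lemma 3.1]{BNH}, imposed for all the
measures $U_\lambda$ at once. Clause (iii) says that $X$ is a Magidor model, that
is, its transitive collapse is a rank initial segment of $V$. By (i), every
element of $X$ of size less than $\mu$ is a subset of $X$. The sets $A$, $\cS$ and
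$U_\lambda$ are never reinterpreted in generic extensions.

The next definition is made in $V$ or in any generic extension in which $\mu$ is
regular.

\begin{definition}
A model $N\prec H_\chi$ is \emph{suitable} if $|N|<\mu$, $\cS\in N$ and
$N\cap A\in\cS$. We say that $\cS$ is \emph{stationary} if, for all large regular
$\chi$, every element of $H_\chi$ belongs to a suitable $N\prec H_\chi$.

A poset $\qo$ is \emph{$\cS$-proper} if, for all large regular $\chi$ and all
suitable $N\prec H_\chi$ with $\qo\in N$, every $q\in\qo\cap N$ has an
$(N,\qo)$-generic extension.
\end{definition}

When $\mu=\omega_1$ this is Shelah's properness relative to a stationary set, and
every proper poset is $\cS$-proper. It is important for us that the definition
also makes sense in $V$, where suitable models are uncountable. As with
properness, it suffices to check the models $N$ which contain a given parameter
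(Fact \ref{fact:basic}).

\begin{lemma}\label{lem:stationary}
$\cS$ is stationary in $V$.
\end{lemma}
\begin{proof}
We first check that $j[A]\in j(\cS)$. The set $j[A]$ belongs to $M$, is elementary
in $j(A)$, has size $\kappa<j(\mu)$, and meets $j(\mu)$ in $\mu$. This gives (i).
If $Z\in U_\lambda$, then $j[A]\cap j(\lambda)=j[\lambda]\in j(Z)$, which gives (ii).
If $a\in A$ and $b\subseteq j(a)\cap j[A]$, then $\bar b=j^{-1}[b]$ is a subset of
$a$. So $\bar b\in A$ and $j(\bar b)\cap j[A]=b$, which gives (iii).

The set $j[A]$ is closed under $j(F)$ for every $F\colon A^{<\omega}\to A$. By
elementarity, for any countably many such functions there is $X\in\cS$ which is
closed under all of them. Given $x\in H_\chi$, apply this to the Skolem terms of
$(H_\chi,\in,\cS,x)$, restricted to arguments and values in $A$. The Skolem hull of
the resulting $X$ meets $A$ in $X$, and is therefore suitable.
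\end{proof}

\begin{definition}
A \emph{small extension} is a model $V'=V[g]$, where $g$ is $V$-generic for a
poset $\ro\in V_\mu$. We count $V$ itself as a small extension. A \emph{base} over
$V'$ is a poset $\bo\in V'$ of size less than $\kappa$, which is $\cS$-proper in
$V'$ and forces $\mu=\omega_1$.
\end{definition}

Every $\mu$-c.c.\ poset is $\cS$-proper, because a suitable model includes each
maximal antichain that it contains. So $\cS$ is stationary in every small
extension $V'$ (Fact \ref{fact:basic}), and $\col(\omega,<\mu)$ is a base over $V'$.

\section{Diagonalizing the Supercompactness Measures}\label{sec:clubs}

In this section we give the example for which clause (ii) was designed. For
$\lambda=\mu$ it is essentially the forcing of \cite[Section 3]{BNH}, and the proof
follows \cite[Proposition 3.2]{BNH}.

Let $h\subseteq\col(\omega,<\mu)$ be $V$-generic and let $\mu\leq\lambda<\kappa$.

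\begin{definition}
In $V[h]$, the poset $\co_\lambda$ consists of the pairs $\la c,Z\ra$ such that
$Z\in U_\lambda$ and $c$ is a continuous $\subseteq$-increasing sequence of elements
of $\power_\mu(\lambda)^V$, of countable successor length. We set
$\la c',Z'\ra\leq\la c,Z\ra$ if $c'$ end-extends $c$, $Z'\subseteq Z$, and all new
terms of $c'$ belong to $Z$.
\end{definition}

\begin{proposition}\label{prop:clubs}
$\col(\omega,<\mu)*\dot\co_\lambda$ is a base over $V$. In its generic extensions,
and in all further extensions which preserve $\omega_1$, every $Z\in U_\lambda$
contains a club subset of $[\lambda]^\omega$.
\end{proposition}
\begin{proof}
By Fact \ref{fact:basic}, for the first assertion it suffices to show that
$\co_\lambda$ is $\cS$-proper in $V[h]$. Let $N$ be suitable with
$\lambda,U_\lambda,\co_\lambda\in N$, and let $X=N\cap A$. Note that $N$ is countable.
Below a given condition of $N$, choose a decreasing sequence
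$\la c_n,Z_n\ra\in N$ which meets every dense set in $N$.

Since $U_\lambda$ is fine and $\mu$-complete, for each $\zeta<\lambda$ it is dense
that $\zeta$ belongs to the last term of the sequence. So $c=\bigcup_n c_n$ has
limit length, and the union of its terms is $X\cap\lambda$. Each $Z_n$ lies in
$U_\lambda\cap X$, so $X\cap\lambda\in Z_n$ by (ii). The family $U_\lambda\cap X$
belongs to $V$ and has size less than $\mu$ there, so its intersection $Z^*$ is in
$U_\lambda$. Hence $\la c^\frown\la X\cap\lambda\ra,Z^*\ra$ is a lower bound of the
sequence, and it is $(N,\co_\lambda)$-generic.

The generic sequence is a continuous chain of countable sets with union
$\lambda$. As $\omega_1$ is preserved, it has length $\omega_1$. Every
$Z\in U_\lambda$ contains a tail of it, and this tail is a club in
$[\lambda]^\omega$ for as long as $\omega_1$ is preserved.
\end{proof}

\section{$\cS$-properness is absolute}\label{sec:strong}

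A proper poset need not remain proper in a generic extension. We now show that
this difficulty disappears for posets which are $\cS$-proper \emph{before} $\mu$ is
collapsed. This is the only place where clause (iii) is used.

\begin{definition}[Mitchell \cite{Mitchell}]
A condition $m\in\qo$ is \emph{strongly $X$-generic} if every $r\leq m$ has a
\emph{reduction} to $X$. This is a condition $r'\in\qo\cap X$, all of whose
extensions in $\qo\cap X$ are compatible with $r$.
\end{definition}

This property depends only on $\qo$ and $\qo\cap X$, so it is absolute. It implies
that every dense subset of $\qo\cap X$ is predense below $m$. In particular, if
$N\prec H_\chi$ contains $\qo$ and $\qo\cap N=\qo\cap X$, then $m$ is
$(N,\qo)$-generic.

\begin{lemma}\label{lem:strong}
Let $V'$ be a small extension. Let $\qo\in V'$ be $\cS$-proper in $V'$, and suppose
that its underlying set is contained in some $a\in A$. Then there is $y\in V'$ for
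which the following holds in every generic extension $V^*$ of $V'$ in which $\mu$
is regular. If $\theta$ is large and $N\prec H_\theta$ is a suitable model
containing $y$, then every $q\in\qo\cap N$ has a strongly $(N\cap A)$-generic
extension.

In particular, $\qo$ is $\cS$-proper in $V^*$.
\end{lemma}
\begin{proof}
Write $V'=V[g]$, with $g$ generic for $\ro\in V_\mu$. In $V'$, fix a large regular
$\chi$ and a well-ordering $\lhd$ of $H_\chi$, and let
\[y=(H_\chi^{V'},\in,\lhd,\cS,\qo,a,\ro,g).\]
Let $N\in V^*$ be as in the statement, and put $X=N\cap A$. Then $X\in\cS\subseteq V$,
so the Skolem hull $Y$ of $X$ in the structure $y$ belongs to $V'$. As
$Y\subseteq N$, we have $Y\cap A=X$. Thus $Y$ is suitable in $V'$, and
$\qo\cap N=\qo\cap Y=\qo\cap X$. Also $a,\ro\in X$, and so $\ro\subseteq X$.

Given $q\in\qo\cap N$, work in $V'$ and choose a $(Y,\qo)$-generic condition
$m\leq q$. We claim that $m$ is strongly $X$-generic. Otherwise, some $r\leq m$ has
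no reduction, which means that
\[D=\{s\in\qo\cap X\mid s\text{ is incompatible with }r\}\]
is dense in $\qo\cap X$. Let $\dot D\in V$ be an $\ro$-name for $D$, and let
\[b=\{\la t,s\ra\in\ro\times(a\cap X)\mid t\Vdash\check s\in\dot D\}.\]
Then $b\in V$ and $b\subseteq(\ro\times a)\cap X$. By (iii) there is $b'\in X$ with
$b'\cap X=b$. The set
\[D'=\{s\in\qo\mid\la t,s\ra\in b'\text{ for some }t\in g\}\]
belongs to $Y$, and $D'\cap Y=D$ because $\ro\subseteq X$. Since $D$ is dense in
$\qo\cap Y$, elementarity shows that $D'$ is dense in $\qo$. As $m$ is
$(Y,\qo)$-generic, $D'\cap Y=D$ is predense below $m$. But $r\leq m$ is incompatible
with every element of $D$, a contradiction.
\end{proof}

\begin{remark}
The lemma implies that the product of two bases is a base. There is no such
statement over $V[h]$. That model has a Suslin tree $T$, and one cannot both add
a branch to $T$ and specialize it without collapsing $\omega_1$. If these two
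posets are composed with $\col(\omega,<\mu)$ and then multiplied, each factor
brings its own collapse generic, and hence its own tree.
\end{remark}

\section{A Homogeneous Iteration for $\PFA$}\label{sec:iteration}

We now define the iteration. At each stage the generic filter chooses among all
$\cS$-proper posets of bounded size. By the previous section, a second copy of the
iteration constructed so far is often one of the options.

Using a Laver function \cite{Laver}, fix in $V$ a function
$\ell\colon\kappa\to\kappa$ with $\ell(\beta)\geq\beta$ for all $\beta$, and with the
following property. Whenever $\kappa\leq\rho\leq\lambda$, there is a
$\lambda$-supercompactness embedding $i$ with critical point $\kappa$ such that
$i(\ell)(\kappa)=\rho$.

\begin{definition}\label{def:T}
Work in an extension of $V$ by a poset of size less than $\kappa$, in which
$\mu=\omega_1$ and $\cS$ is stationary. For $\gamma<\kappa$, let $\lo_\gamma$ be the
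lottery sum\footnote{That is, the disjoint union, with a new weakest condition
placed on top. A generic filter selects one summand and is generic for it.} of all
$\cS$-proper posets whose underlying set is contained in $\ell(\gamma)$.

For $\alpha\leq\beta\leq\kappa$, let $\T_{\alpha,\beta}$ be the countable support
iteration, indexed by $[\alpha,\beta)$, which forces at stage $\gamma$ with
$\lo_\gamma$ as computed in the extension by $\T_{\alpha,\gamma}$. Write $\T_\alpha$
for $\T_{\alpha,\kappa}$.

Finally, in $V$, let $\po=\col(\omega,<\mu)*\dot\T_0$ and
$\po_\beta=\col(\omega,<\mu)*\dot\T_{0,\beta}$.
\end{definition}

The poset $\T_\alpha$ depends only on the model in which it is computed and on
parameters from $V$. It does not depend on the way in which that model was
obtained. By the appendix, each $\T_{\alpha,\beta}$ is $\cS$-proper, $\T_\alpha$ is
$\kappa$-c.c.\ of size $\kappa$, and $\T_\alpha$ factors as
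$\T_{\alpha,\beta}*\dot\T_\beta$. In particular, if $\bo$ is a base then so is
$\bo*\dot\T_{\alpha,\beta}$, for every $\beta<\kappa$.

\begin{proposition}\label{prop:homog}
Work in a small extension $V'$. Let $\bo_0,\bo_1$ be bases over $V'$, and let
$\alpha_0,\alpha_1<\kappa$. Any two conditions $p_0\in\bo_0*\dot\T_{\alpha_0}$ and
$p_1\in\bo_1*\dot\T_{\alpha_1}$ have extensions below which the two posets have
isomorphic Boolean completions.

Consequently, every statement with parameters in $V'$ is decided by the weakest
condition of $\bo*\dot\T_\alpha$, and the decision does not depend on the base $\bo$
or on $\alpha$.
\end{proposition}
\begin{proof}
Since $\kappa$ is Mahlo, we can choose an inaccessible $\beta<\kappa$ which is
closed under $\ell$, and so large that for $i=0,1$ we have $\alpha_i,|\bo_i|<\beta$
and $p_i\in\bo_i*\dot\T_{\alpha_i,\beta}$. Let $\qo_i$ be the cone below $p_i$ in
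$\bo_i*\dot\T_{\alpha_i,\beta}$. It is a base over $V'$, and by Fact \ref{fact:size}
it has a dense subset of size at most $\beta$. Let $\qo_i'\in V'$ be a copy of such
a dense subset, including $p_i$, whose underlying set is contained in $\beta$.

By Lemma \ref{lem:strong}, $\qo_0$ forces that $\qo_1'$ is $\cS$-proper. As
$\ell(\beta)\geq\beta$, it forces that $\qo_1'$ is a summand of $\lo_\beta$. Let
$p_0^*$ be the extension of $p_0$ which selects this summand at stage $\beta$. By
Fact \ref{fact:factor}, the cone below $p_0^*$ is forcing equivalent to
$\qo_0*\check\qo_1'*\dot\T_{\beta+1}$, and hence to
\[(\qo_0\times\qo_1)*\dot\T_{\beta+1}.\]
Symmetrically, $p_1$ has an extension $p_1^*$ whose cone is forcing equivalent to
\[(\qo_1\times\qo_0)*\dot\T_{\beta+1}.\]
Exchanging the two coordinates does not change the generic extension by the
product, and $\T_{\beta+1}$ is determined by that extension. So the exchange
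induces an isomorphism between the completions of the two cones.

It follows that $p_0$ and $p_1$ cannot force contradictory statements about
elements of $V'$, which is the last assertion.
\end{proof}

\begin{corollary}\label{cor:homog}
$\po$ is cone homogeneous. It forces that $\mu=\omega_1$ and $\kappa=\omega_2$, and
that for $\mu\leq\lambda<\kappa$ every $Z\in U_\lambda$ contains a club subset of
$[\lambda]^\omega$.
\end{corollary}
\begin{proof}
Cone homogeneity is the case $\bo_0=\bo_1=\col(\omega,<\mu)$, $\alpha_0=\alpha_1=0$
of the proposition. The forcing $\po$ makes $\mu$ into $\omega_1$, and it preserves
$\kappa$ by the chain condition. Fix $\lambda$. By Proposition \ref{prop:clubs}, the
poset $(\col(\omega,<\mu)*\dot\co_\lambda)*\dot\T_0$ forces that $|\lambda|=\omega_1$
and that every $Z\in U_\lambda$ contains a club. By Proposition \ref{prop:homog},
$\po$ forces the same.
\end{proof}

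\begin{proposition}\label{prop:pfa}
$\po$ forces $\PFA$.
\end{proposition}
\begin{proof}
Let $W=V[h][K]$ be a generic extension by $\po$. In $W$, let $\qo$ be a proper poset
whose underlying set is contained in an ordinal $\rho\geq\kappa$, and let
$\la D_\xi\mid\xi<\omega_1\ra$ be dense subsets of $\qo$. Choose $\lambda$ much larger
than $\rho$, and a $\lambda$-supercompactness embedding $i\colon V\to M'$ with
critical point $\kappa$ and $i(\ell)(\kappa)=\rho$. It lifts to
$i\colon V[h]\to M'[h]$.

The embedding fixes $\T_{0,\beta}$ for every $\beta<\kappa$, and a direct limit is
taken at $\kappa$. So $\T_0$ is the initial segment of length $\kappa$ of $i(\T_0)$.
By the chain condition, $M'[h][K]$ is closed under $\lambda$-sequences in $W$. It
therefore contains $\qo$, and $\qo$ is proper there. As $i(\mu)=\omega_1$, the poset
$\qo$ is $i(\cS)$-proper in $M'[h][K]$, so it is a summand at stage $\kappa$ of
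$i(\T_0)$.

Force over $W$ to obtain a generic filter $K^*\subseteq i(\T_0)$ which extends $K$
and selects $\qo$ at stage $\kappa$. Let $H\subseteq\qo$ be the filter added at that
stage. Since $i[K]=K$, the embedding lifts to $i\colon W\to M'[h][K^*]$. The target
model contains $H$ and $i\restriction\rho$, so it contains the filter on $i(\qo)$
generated by $i[H]$. This filter meets $i(D_\xi)$ for every $\xi<\omega_1$. By
elementarity, $W$ contains a filter on $\qo$ which meets every $D_\xi$.
\end{proof}

\section{Definable Sets in the Generic Extension}\label{sec:definable}

Fix a $V$-generic filter $G\subseteq\po$. Let $W=V[G]$, and let $G_\beta$ be the
induced filter on $\po_\beta$. Proposition \ref{prop:homog} already controls the
definitions with parameters from $V$. To allow countable sequences of ordinals as
parameters, we show that $W$ is built over each of its small submodels in the same
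way as it is built over $V$. We identify each $\po_\beta$, $\beta<\kappa$, with an
equivalent poset in $A$.

\begin{lemma}\label{lem:small}
Every countable sequence of ordinals in $W$ belongs to a small extension
$V'\subseteq W$.
\end{lemma}
\begin{proof}
By the $\kappa$-c.c., the sequence has a $\po_\beta$-name $\dot s$ for some
$\beta<\kappa$. Let $p\in\po_\beta$. By Lemma \ref{lem:stationary} there is in $V$ a
suitable $N$ which contains $p$, $\dot s$, and the parameter given by Lemma
\ref{lem:strong} for $\po_\beta$. Put $X=N\cap A$, and let $m\leq p$ be strongly
$X$-generic.

The condition $m$ forces that $\dot G_\beta\cap X$ meets every dense subset of
$\po_\beta\cap X$ in $V$. By elementarity, compatible conditions in $X$ have a common
extension in $X$. So $m$ forces that $\dot G_\beta\cap X$ is a $V$-generic filter on
$\po_\beta\cap X$, a poset of size less than $\mu$. It also forces that each value
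$\dot s(n)$ is decided by a condition in this filter. Since $p$ was arbitrary, $G_\beta$
contains such an $m$, and the sequence belongs to $V[G_\beta\cap X]$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $V'\subseteq W$ be a small extension. Then there are a base $\bo$ over $V'$ and
$\beta<\kappa$ such that $W$ is a generic extension of $V'$ by $\bo*\dot\T_\beta$.
\end{lemma}
\begin{proof}
Write $V'=V[g]$, with $g$ generic for $\ro\in V_\mu$. By the $\kappa$-c.c., $g$ has a
$\po_\beta$-name $\dot g$ for some $\beta<\kappa$. Let $\co\in A$ be the Boolean
completion of $\po_\beta$, restricted to a condition of $G_\beta$ which forces that
$\dot g$ is $V$-generic for $\ro$. The name $\dot g$ induces a complete homomorphism
from the completion of $\ro$ into $\co$. Its range $\D$ is a complete subalgebra of
size less than $\mu$, and $V'=V[H]$ for $H=G_\beta\cap\D$. Put
\[\pi(c)=\bigwedge\{d\in\D\mid c\leq d\},\qquad\bo=\{c\in\co\mid\pi(c)\in H\}.\]
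The $V'$-generic filters on $\bo$ are exactly the $V$-generic filters on $\co$ which
extend $H$. So $\bo$ forces $\mu=\omega_1$, and by Fact \ref{fact:factor}, $W$ is an
extension of $V'$ by $\bo*\dot\T_\beta$. It remains to show that $\bo$ is
$\cS$-proper in $V'$.

In $V'$, let $N$ be a suitable model which contains $\co$, $\D$, $H$, and the
parameter given by Lemma \ref{lem:strong} for the poset $\co\setminus\{0\}\in V$.
Put $X=N\cap A$, so that $\D\subseteq X$. Let $c\in\bo\cap N$. If $d\in\D$ and
$0<d\leq\pi(c)$, then $c\wedge d$ is a nonzero element of $X$. It has a strongly
$X$-generic extension $m$ in $\co$, and $\pi(m)\leq d$. So the set
\[\{\pi(m)\mid 0<m\leq c\text{ and }m\text{ is strongly }X\text{-generic in }\co\},\]
which belongs to $V$, is dense below $\pi(c)$. As $\pi(c)\in H$, we can choose such
an $m$ in $\bo$.

We claim that $m$ is $(N,\bo)$-generic. Let $G'\subseteq\bo$ be $V'$-generic with
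$m\in G'$, and let $D\in N$ be dense in $\bo$. There is a $\D$-name $\dot D\in A$ for
$D$ which is forced to be dense in the quotient. By elementarity we may take
$\dot D\in N\cap A=X$. The set
\[D^*=\{e\in\co\setminus\{0\}\mid\pi(e)\Vdash_{\D}\check c'\in\dot D
\text{ for some }c'\geq e\}\]
is dense in $\co$ and belongs to $X$. Since $G'$ is $V$-generic for $\co$ and contains
$m$, there is $e\in G'\cap D^*\cap X$. Choose a witness $c'\in X$. Then $\pi(e)\in H$,
and so $c'\in G'\cap D\cap N$.
\end{proof}

For a formula $\varphi(x)$, let $\varphi^*(x)$ be the statement that
$\col(\omega,<\mu)*\dot\T_0$ forces $\varphi(\check x)$. Its other parameters are
$\mu,\kappa,A,\cS$ and $\ell$. Lemma \ref{lem:quotient} and Proposition
\ref{prop:homog} together give the following.

\begin{corollary}\label{cor:truth}
If $V'\subseteq W$ is a small extension and $x\in V'$, then $W\models\varphi(x)$ if
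and only if $V'\models\varphi^*(x)$.
\end{corollary}

This is the property of the Levy collapse on which the arguments of Solovay
\cite{Solovay} and Mathias \cite{Mathias} rest. We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Corollary \ref{cor:homog} and Proposition \ref{prop:pfa}, only the
assertions about definable sets remain. By Corollary \ref{cor:truth} with $V'=V$,
every set of ordinals which is ordinal definable in $W$ belongs to $V$. So
$\HOD^W\subseteq V$.

Let $E=\{x\mid W\models\varphi(x,s)\}$, where $s$ consists of an element of $V$ and a
countable sequence of ordinals. By Lemma \ref{lem:small} there is a small extension
$V'\subseteq W$ with $s\in V'$. As $\mu$ is inaccessible in $V'$, every set of size
less than $\mu$ in $V'$ has only countably many subsets in $V'$, counted in $W$.
Also, if $g'\in W$ is $V'$-generic for a poset of size less than $\mu$, then $V'[g']$
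is again a small extension. Thus, for $x\in V'[g']$,
\begin{equation}\label{eq:local}
x\in E\iff V'[g']\models\varphi^*(x,s).
\end{equation}

We prove (1). Almost every real $x$ of $W$ is random over $V'$. Let $B$ be a Borel
set, coded in $V'$, which represents the Boolean value of $\varphi^*(\dot x,\check s)$
in the measure algebra. By \eqref{eq:local}, $E$ and $B$ agree on the reals which
are random over $V'$. So $E$ is measurable. The same argument with Cohen reals gives
the Baire property.

Suppose that $E$ is uncountable, and pick $x\in E\setminus V'$. Apply Lemma
\ref{lem:small} to a sequence which codes both $x$ and the generic filter of $V'$.
This shows that $x\in V'[g']$, where $g'\in W$ is $V'$-generic for a poset of size less
than $\mu$. Some condition $r\in g'$ forces, for a name $\dot x$ of $x$, that
$\dot x\notin V'$ and $\varphi^*(\dot x,\check s)$. There are only countably many dense
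sets to meet. So in $W$ we can build a binary tree of conditions below $r$ whose
branches are $V'$-generic, and in which the two successors of each node force
incompatible information about $\dot x$. The values of $\dot x$ along the branches
form a perfect set, which is contained in $E$ by \eqref{eq:local}.

If $E\subseteq[\omega]^\omega$, choose a Mathias condition $\la\emptyset,a\ra\in V'$
which decides $\varphi^*(\dot x,\check s)$, where $\dot x$ names the generic real. In
$W$ there is a Mathias real $x\subseteq a$ over $V'$, and every infinite subset of $x$
is also Mathias over $V'$ \cite{Mathias}. By \eqref{eq:local}, $[x]^\omega$ is
contained in $E$ or disjoint from it.

We turn to (2). By Corollary \ref{cor:truth}, the set $E\cap\power_\mu(\lambda)^V$
belongs to $V'$. Since $U_\lambda$ is $\mu$-complete and $V'$ is a small extension,
$U_\lambda$ generates an ultrafilter in $V'$. So some $Z\in U_\lambda$ is, apart from
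its finite members, contained in $E$ or disjoint from $E$. By Corollary
\ref{cor:homog}, $Z$ contains a club. Taking $\lambda=\omega_1$, we see that $\HOD$
contains no partition of $\omega_1$ into two stationary sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We may assume that every set of $V$ is ordinal definable in every set-generic
extension of $V$. To arrange this, make $\mu$ and then $\kappa$ indestructible
\cite{Laver}, and code every set into the continuum function unboundedly often by a
$\kappa$-directed closed class forcing (see \cite[Section 2.3]{GOP}).

Then $\HOD^W=V$, so $\omega_1$ and $\omega_2$ are supercompact in $\HOD^W$. Let
$\lambda>\kappa$ be regular. In $V$, split $\lambda\cap\cof(\omega)$ into $\lambda$
stationary sets. They remain stationary in $W$ by the chain condition. The remaining
ordinals of countable cofinality in $W$ form a set in $\HOD^W$, which we add to one of
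the pieces. So $\lambda$ is not $\omega$-strongly measurable in $\HOD^W$, and the $\HOD$
hypothesis holds in $W$. Finally, a well-ordering of the reals would define a
non-measurable set, so Theorem \ref{thm:main}(1) gives the last assertion.
\end{proof}

The cardinal $\kappa$ plays its usual role in the proof of $\PFA$. The
supercompactness of $\mu$ is what provides the Magidor models.

\begin{question}
Does one supercompact cardinal suffice for a cone homogeneous forcing which adds
reals and forces $\PFA$?
\end{question}

\section{Ordinal Definability under $\PFA^{++}$}\label{sec:plus}

Recall that $\PFA^{++}$ strengthens $\PFA$ by requiring the filter to interpret
$\omega_1$ given names for stationary subsets of $\omega_1$ as stationary sets. We
show that under this axiom, the ladder system on $\omega_1$ in Moore's coding
\cite[Section 4]{Moore} can be replaced by ladder systems on stationary subsets of any
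two regular uncountable cardinals. Such systems are much easier to find in an inner
model.

We use the following result from \cite[Sections 2 and 3]{Moore}. Let $\lambda$ be
uncountable and let $N\prec H_\theta$ be countable with $[\lambda]^\omega\in N$. A set
$\Sigma\subseteq[\lambda]^\omega$ is \emph{open} if every $\sigma\in\Sigma$ has a finite
subset $x$ such that $\Sigma$ contains all $\tau\in[\lambda]^\omega$ with
$x\subseteq\tau\subseteq\sigma$. It is \emph{$N$-stationary} if $\Sigma\cap N$ meets every
club subset of $[\lambda]^\omega$ which belongs to $N$.

\begin{fact}[Moore]\label{fact:moore}
Suppose that $\Sigma(N)$ is open and $N$-stationary for all $N$ in a club of countable
elementary submodels of $H_\theta$. Consider the continuous $\in$-chains
$\la N_\nu\mid\nu\leq\alpha\ra$, $\alpha<\omega_1$, from this club such that for every
limit $\nu$ we have $N_\xi\cap\lambda\in\Sigma(N_\nu)$ for all sufficiently large
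$\xi<\nu$. Ordered by end-extension, they form a proper poset. The generic chain has
length $\omega_1$ and its union is the $H_\theta$ of the ground model.
\end{fact}

\begin{proposition}\label{prop:coding}
Assume $\PFA^{++}$. Let $\lambda_0<\lambda_1$ be regular and uncountable. For $i=0,1$,
let $T_i\subseteq\lambda_i\cap\cof(\omega)$ be stationary, and let
$e^i=\la e^i_\gamma\mid\gamma\in T_i\ra$, where $e^i_\gamma$ is a cofinal subset of
$\gamma$ of order type $\omega$. Then every $z\subseteq\omega_1$ is ordinal definable
from $e^0$ and $e^1$.
\end{proposition}
\begin{proof}
Write $e^0_\gamma(k)$ for the $k$-th element of $e^0_\gamma$. There is $k<\omega$ such
that $\{\gamma\in T_0\mid e^0_\gamma(k)\geq\zeta\}$ is stationary for every
$\zeta<\lambda_0$. Otherwise, intersecting countably many clubs, we would find a
ladder $e^0_\gamma$ which is bounded in $\gamma$. Take the least such $k$. By Fodor's
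lemma, the function $\gamma\mapsto e^0_\gamma(k)$ has $\lambda_0$ stationary fibers. Let
$\la T_{0,\iota}\mid\iota<\omega_1\ra$ list the first $\omega_1$ of them. This sequence is
definable from $e^0$.

For a set $x$, let $\operatorname{ht}(x)=\la\sup(x\cap\lambda_0),\sup(x\cap\lambda_1)\ra$.
If $\vec\gamma\in T_0\times T_1$ and $\vec\zeta<\vec\gamma$ coordinatewise, let
\[\Delta(\vec\zeta,\vec\gamma)=
|e^1_{\gamma_1}\cap\zeta_1|-|e^0_{\gamma_0}\cap\zeta_0|\in\mathbb Z.\]
Fix a large $\theta$. Suppose that $N\prec H_\theta$ is countable, contains $\lambda_0$
and $\lambda_1$, and has $\operatorname{ht}(N)=\vec\gamma\in T_0\times T_1$. Put
\[\Sigma^\pm(N)=\{\sigma\in[\lambda_1]^\omega\mid\operatorname{ht}(\sigma)<\vec\gamma
\text{ and }\pm\Delta(\operatorname{ht}(\sigma),\vec\gamma)>0\}.\]
Both sets are open. Indeed, only finitely many ladder points are counted for a given
$\sigma$, and finitely many elements of $\sigma$ suffice to witness that they are
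counted.

Both sets are also $N$-stationary. Given a club in $N$, choose a function
$F\colon[\lambda_1]^{<\omega}\to\lambda_1$ in $N$ such that the club contains every
countably infinite set closed under $F$. Let $\sigma(\xi)$ be the closure of
$\omega\cup\{\xi\}$ under $F$. If $\xi\in N$, then $\sigma(\xi)\in N$ and
$\operatorname{ht}(\sigma(\xi))<\vec\gamma$.
\begin{itemize}
\item Take $\beta\in N\cap[\lambda_0,\lambda_1)$ closed under $F$. For all
$\xi\in N\cap\lambda_0$ we have $\sigma(\xi)\subseteq\beta$. So
$\sigma(\xi)\in\Sigma^-(N)$ whenever $\xi\in N\cap\lambda_0$ is large enough.
\item As $\lambda_1>\lambda_0$ is regular, there is $\zeta<\lambda_0$ such that
$\sup(\sigma(\xi)\cap\lambda_0)=\zeta$ for unboundedly many $\xi<\lambda_1$. By
elementarity, we can take $\zeta\in N$, and find such $\xi\in N$ cofinally in
$\gamma_1$. For large enough $\xi$ of this kind, $\sigma(\xi)\in\Sigma^+(N)$.
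\end{itemize}

If $\operatorname{ht}(N)\in T_{0,\iota}\times T_1$, let $\Sigma(N)=\Sigma^+(N)$ when
$\iota\in z$, and $\Sigma(N)=\Sigma^-(N)$ when $\iota\notin z$. For all other $N$, let
$\Sigma(N)=[\lambda_1]^\omega$.

For each $\iota$, stationarily many $N$ satisfy
$\operatorname{ht}(N)\in T_{0,\iota}\times T_1$. To see this, fix an expansion of
$H_\theta$ with Skolem functions. Choose $\gamma_1\in T_1$ above $\lambda_0$ whose hull
meets $\lambda_1$ in $\gamma_1$. Then choose $\gamma_0\in T_{0,\iota}$ such that the hull of
$\gamma_0\cup e^1_{\gamma_1}$ meets $\lambda_0$ in $\gamma_0$. The hull of
$e^0_{\gamma_0}\cup e^1_{\gamma_1}$ has height $\la\gamma_0,\gamma_1\ra$.

Proper forcing preserves these stationary sets. So the poset of Fact \ref{fact:moore}
forces that each of the sets
\[Z_\iota=\{\nu<\omega_1\mid\operatorname{ht}(N_\nu)\in T_{0,\iota}\times T_1\}\]
is stationary. By $\PFA^{++}$ there is in $V$ a chain $\la N_\nu\mid\nu<\omega_1\ra$,
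with the reflection property of Fact \ref{fact:moore}, for which every $Z_\iota$ is
stationary. Let $\vec c(\nu)=\operatorname{ht}(N_\nu)$. Both coordinates of $\vec c$ are
increasing and continuous. Let $\delta_0$ and $\delta_1$ be their suprema.

We claim that $\iota\in z$ if and only if there is a pair $\vec d$ of increasing,
continuous and cofinal maps from $\omega_1$ to $\delta_0$ and $\delta_1$ respectively, with
the following property: for every limit $\nu$ with $\vec d(\nu)\in T_{0,\iota}\times T_1$,
we have $\Delta(\vec d(\xi),\vec d(\nu))>0$ for all sufficiently large $\xi<\nu$.

If $\iota\in z$, then $\vec c$ is such a pair. Suppose that $\iota\notin z$ and that
$\vec d$ is such a pair. Then $\vec c$ and $\vec d$ agree on a club $C\subseteq\omega_1$.
Let $\nu\in Z_\iota$ be a limit point of $C$. For large $\xi\in C\cap\nu$, the number
$\Delta(\vec c(\xi),\vec c(\nu))$ is both positive and negative, which is absurd. So $z$
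is definable from $e^0$, $e^1$, $\delta_0$ and $\delta_1$.
\end{proof}

The first step of the next proof is a known way of deriving covering from a
definable partition; compare \cite[Proposition 2.3]{Goldberg}.

\begin{proof}[Proof of Theorem \ref{thm:plus}]
(1) By the $\HOD$ hypothesis there are a regular $\lambda>\omega_4$ and a partition
$\la S_\alpha\mid\alpha<\omega_4\ra\in\HOD$ of $\lambda\cap\cof(\omega)$ into stationary
sets. For $\delta<\lambda$ of cofinality $\omega_1$, let
\[y_\delta=\{\alpha<\omega_4\mid S_\alpha\cap\delta\text{ is stationary in }\delta\}.\]
This set is ordinal definable. It has size at most $\omega_1$, since the $S_\alpha$ are
disjoint and $\delta$ has a club of size $\omega_1$.

Every countable $a\subseteq\omega_4$ is contained in some $y_\delta$. Indeed,
$\col(\omega_1,\lambda)$ adds an increasing, continuous and cofinal
$f\colon\omega_1\to\lambda$, and it forces each $f^{-1}[S_\alpha]$ to be stationary. By
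$\PFA^{++}$ there is in $V$ an increasing continuous $f\colon\omega_1\to\lambda$ such that
$f^{-1}[S_\alpha]$ is stationary for all $\alpha\in a$. Take $\delta=\sup f[\omega_1]$.

It follows that $\cf^{\HOD}(\gamma)<\omega_2$ for every $\gamma<\omega_4$ of countable
cofinality. Let $\lambda_0=\omega_3$ and $\lambda_1=\omega_4$. For $i=0,1$, choose
$\rho_i<\omega_2$ such that
\[T_i=\{\gamma\in\lambda_i\cap\cof(\omega)\mid\cf^{\HOD}(\gamma)=\rho_i\}\]
is stationary. Then $\rho_i$ has countable cofinality. Let $s$ code increasing cofinal
$\omega$-sequences in $\rho_0$ and $\rho_1$. For $\gamma\in T_i$, compose the sequence in
$\rho_i$ with the $\HOD$-least increasing cofinal map from $\rho_i$ to $\gamma$. This gives
ladder systems on $T_0$ and $T_1$ which are ordinal definable from $s$. Now apply
Proposition \ref{prop:coding}.

(2) Take regular cardinals $\lambda_0<\lambda_1$ above the size of the forcing, and
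uncountable in $V[G]$. Choose in $V$ ladder systems on the sets
$(\lambda_i\cap\cof(\omega))^V$. These sets remain stationary in $V[G]$. By Proposition
\ref{prop:coding}, every subset of $\omega_1$ in $V[G]$ is definable there from parameters
in $V$. By cone homogeneity it belongs to $V$.
\end{proof}

\begin{question}
Can the countable sequence be removed from Theorem \ref{thm:plus}(1)? Does the theorem
hold for $\PFA^+$, in which only one name for a stationary set is allowed?
\end{question}

\section{Appendix - Iterations}

The facts below are the usual ones about proper forcing, relativized to $\cS$. We state
them in the form in which they were used, and indicate why the usual proofs apply.

\begin{fact}\label{fact:basic}
Work in $V$, or in a generic extension in which $\mu$ is regular.
\begin{enumerate}
\item Suppose that $\cS,\power(\qo),y\in H_\chi$, and that the definition of
$\cS$-properness is satisfied for the suitable $N\prec H_\chi$ which contain $\qo$ and
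$y$. Then $\qo$ is $\cS$-proper.
\item $\cS$-properness passes to cones, dense subsets, Boolean completions and lottery
sums.
\item If $\cS$ is stationary and $\qo$ is $\cS$-proper, then $\qo$ preserves the
regularity of $\mu$ and the stationarity of $\cS$. Moreover, every countable set of
ordinals in the extension is covered by a ground model set of size less than $\mu$.
\item If $\qo$ is $\cS$-proper and forces that $\dot\qo'$ is $\cS$-proper, then
$\qo*\dot\qo'$ is $\cS$-proper.
\end{enumerate}
\end{fact}

For (1), let $\theta>2^\chi$ be regular and let $N\prec H_\theta$ be suitable with
$\qo\in N$. Then $N$ contains some pair $\chi',y'$ with the stated property. The model
$N\cap H_{\chi'}$ is suitable, and it contains the same dense subsets of $\qo$ as $N$.
Clause (2) follows from (1) and the definitions. For (3) and (4), suppose that $N$ is
suitable and that the generic filter $H$ contains an $(N,\qo)$-generic condition. Then
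$N[H]$ has the same ground model elements as $N$. In particular $N[H]\cap A=N\cap A$, so
$N[H]$ is suitable.

\begin{fact}[Shelah {\cite[Chapters III and V]{Shelah}}]\label{fact:cs}
If $\mu=\omega_1$, then every countable support iteration of $\cS$-proper posets is
$\cS$-proper.
\end{fact}

The proof of the preservation of properness (see also \cite[Section 2]{Abraham}) treats
one countable model $N$ at a time. It uses the properness of the $\gamma$-th iterand only
for $\gamma\in N$ and for the model $N[H_\gamma]$, where the generic filter $H_\gamma$
contains an $N$-generic condition. As we have just seen, this model is suitable whenever
$N$ is.

The last two facts refer to the setting of Definition \ref{def:T}.

\begin{fact}[see {\cite[Section 2]{Baumgartner}}]\label{fact:size}
Let $\alpha<\beta\leq\kappa$, where $\beta$ is inaccessible and closed under $\ell$. Then
$\T_{\alpha,\beta}$ is $\beta$-c.c.\ and has a dense subset of size at most $\beta$.
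\end{fact}

Indeed, by induction each $\T_{\alpha,\gamma}$, $\gamma<\beta$, has a dense subset of size
less than $\beta$, and direct limits are taken at all stages of uncountable cofinality.

\begin{fact}[see {\cite[Section 5]{Baumgartner}}]\label{fact:factor}
For $\alpha\leq\beta<\kappa$, the poset $\T_\alpha$ is forcing equivalent to
$\T_{\alpha,\beta}*\dot\T_\beta$, by an equivalence which is the identity on
$\T_{\alpha,\beta}$.
\end{fact}

One shows by induction on $\gamma\in[\beta,\kappa]$ that $\T_{\alpha,\gamma}$ embeds densely
into $\T_{\alpha,\beta}*\dot\T_{\beta,\gamma}$, by splitting a condition at $\beta$ and
translating the names in its upper part. At a successor stage the two extensions
coincide, and so they compute the same $\lo_\gamma$. At a limit stage, let
$\la p,\dot r\ra$ be given. By Facts \ref{fact:basic}(3) and \ref{fact:cs}, we may extend
$p$ so that it forces the support of $\dot r$ to be contained in a countable ground model
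set $x$. For $\xi\in x$, the induction hypothesis turns $\dot r(\xi)$ into a
$\T_{\alpha,\xi}$-name. Together with $p$, these names form a condition of
$\T_{\alpha,\gamma}$ whose image is equivalent to $\la p,\dot r\ra$.

\begin{thebibliography}{99}

\bibitem{Abraham} U. Abraham, \emph{Proper forcing}, Handbook of Set Theory, Springer,
2010, 333--394.

\bibitem{Aspero} D. Asper\'o, \emph{Guessing and non-guessing of canonical functions},
Ann. Pure Appl. Logic \textbf{146} (2007), 150--179.

\bibitem{AS} D. Asper\'o and R. Schindler, \emph{Martin's Maximum$^{++}$ implies Woodin's
axiom $(*)$}, Ann. of Math. \textbf{193} (2021), 793--835.

\bibitem{Baumgartner} J. Baumgartner, \emph{Iterated forcing}, Surveys in Set Theory,
Cambridge Univ. Press, 1983, 1--59.

\bibitem{BNH} O. Ben-Neria and Y. Hayut, \emph{On $\omega$-strongly measurable cardinals},
Forum Math. Sigma \textbf{11} (2023), e19.

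\bibitem{BLS} D. Blue, P. Larson and G. Sargsyan, \emph{The failure of square at all
uncountable cardinals is weaker than a Woodin limit of Woodin cardinals},
arXiv:2602.13077.

\bibitem{CF} A. Caicedo and S.-D. Friedman, \emph{BPFA and projective well-orderings of the
reals}, J. Symbolic Logic \textbf{76} (2011), 1126--1136.

\bibitem{CV} A. Caicedo and B. Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and
well orderings of the reals}, Math. Res. Lett. \textbf{13} (2006), 393--408.

\bibitem{Devlin} K. Devlin, \emph{The Yorkshireman's guide to proper forcing}, Surveys in Set
Theory, Cambridge Univ. Press, 1983, 60--115.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum, saturated ideals,
and non-regular ultrafilters. I}, Ann. of Math. \textbf{127} (1988), 1--47.

\bibitem{Goldberg} G. Goldberg, \emph{Strongly compact cardinals and ordinal definability},
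arXiv:2107.00513.

\bibitem{GOP} G. Goldberg, J. Osinski and A. Poveda, \emph{On the optimality of the HOD
dichotomy}, arXiv:2411.03558.

\bibitem{HJ} J. D. Hamkins and T. Johnstone, \emph{The proper and semi-proper forcing axioms
for forcing notions that preserve $\aleph_2$ or $\aleph_3$}, Proc. Amer. Math. Soc.
\textbf{137} (2009), 1823--1833.

\bibitem{Hof} S. Hoffelner, \emph{A universe with no ordinal-definable, stationary,
co-stationary subset of $\omega_1$}, arXiv:1707.03620.

\bibitem{Larson} P. Larson, \emph{Martin's Maximum and definability in $H(\aleph_2)$}, Ann.
Pure Appl. Logic \textbf{156} (2008), 110--122.

\bibitem{Laver} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under
$\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{Magidor} M. Magidor, \emph{On the role of supercompact and extendible cardinals in
logic}, Israel J. Math. \textbf{10} (1971), 147--157.

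\bibitem{Mathias} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12}
(1977), 59--111.

\bibitem{Mitchell} W. Mitchell, \emph{Adding closed unbounded subsets of $\omega_2$ with
finite forcing}, Notre Dame J. Formal Logic \textbf{46} (2005), 357--371.

\bibitem{Moore} J. T. Moore, \emph{Set mapping reflection}, J. Math. Log. \textbf{5} (2005),
87--97.

\bibitem{NZ} I. Neeman and J. Zapletal, \emph{Proper forcing and $L(\mathbb R)$}, J. Symbolic
Logic \textbf{66} (2001), 801--810.

\bibitem{Schindler} R. Schindler, \emph{Proper forcing and remarkable cardinals II}, J.
Symbolic Logic \textbf{66} (2001), 1481--1492.

\bibitem{Shelah} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer,
1998.

\bibitem{Solovay} R. Solovay, \emph{A model of set-theory in which every set of reals is
Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\bibitem{Steel} J. Steel, \emph{PFA implies $\mathrm{AD}^{L(\mathbb R)}$}, J. Symbolic Logic
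\textbf{70} (2005), 1255--1296.

\bibitem{Tod} S. Todor\v{c}evi\'c, \emph{Generic absoluteness and the continuum}, Math. Res.
Lett. \textbf{9} (2002), 465--472.

\bibitem{Viale} M. Viale, \emph{Category forcings, $\MM^{+++}$, and generic absoluteness for
the theory of strong forcing axioms}, J. Amer. Math. Soc. \textbf{29} (2016), 675--728.

\bibitem{WoodinBook} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the
Nonstationary Ideal}, de Gruyter, 1999.

\bibitem{WoodinSEM} W. H. Woodin, \emph{Suitable extender models I}, J. Math. Log.
\textbf{10} (2010), 101--339.

\end{thebibliography}
\end{document}
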